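# Nonperturbative late-time dynamics of the open O(N) model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relaxation of an ordered $O(N)$ model coupled to a thermal bath is analyzed without truncating the collisions. Kinetic theory at next-to-leading order in $1/N$ predicts collisionless late-time dynamics, and a faster recovery after symmetric than after symmetry-breaking quenches. We prove quantitative forms of both statements for weak pulses in the overdamped three-dimensional lattice model, at any coupling. Collisions change the Goldstone response by $O(1/N)$, uniformly in momentum and time. They change the response to a temperature pulse by a fraction $O(N^{-1/2})$ of its overall scale, uniformly in time. For every $N\ge2$, the response to a field pulse has a low-frequency singularity at least as strong as an inverse square root. The standard equilibrium susceptibility then fixes its decay to be $t^{-1/2}$. For every $N\ge 2$, the response to a temperature pulse is asymptotically negligible in comparison whenever the specific heat is finite.

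## I. Introduction

Pump-probe experiments on ordered solids find slow, diffusive recovery of the order [1]. The order parameter in a solid is damped by phonons and electrons. When a continuous symmetry is broken, however, the damping of the Goldstone modes vanishes at long wavelengths, so even weak collisions might compete with the bath at late times.

Gaussian theories omit collisions and give algebraic relaxation [2]. Expansions in $1/N$ and renormalized perturbation theory predict an inverse-square-root frequency singularity of the longitudinal response [3]. Lang, Buchhold and Diehl [4] included collisions in the quench problem through a two-particle irreducible action at next-to-leading order in $1/N$. They concluded that the late-time evolution is collisionless. In three dimensions they found an order parameter decay $t^{-3/2}$ after symmetric quenches and $t^{-1/2}$ after symmetry-breaking ones. Their derivation removes a spurious Goldstone mass by hand and uses a gradient expansion at the margin of its validity. It gives no error bound at fixed $N$, and experiments have $N\le3$.

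Rigorous work has not reached this regime, as far as we know. Large-$N$ limits of the dynamics have been proved, but control at infinite times requires a large mass or a high temperature [5]. Results in the ordered phase concern statics, such as large-$N$ error bounds [6] and the divergence of the susceptibility [7]. Dynamical inequalities bound the exponent of critical slowing down [8].

Here we bound the full response, with all collisions included, by equilibrium averages. Section II defines the problem, and Sec. III states the results. Section IV sets up the method. Section V treats the collisionless approximation, Sec. VI field pulses, and Sec. VII symmetric pulses. Section VIII describes what remains open.

## II. Weak pulses in the ordered phase

*Physical setup.* A field pulse along the order parameter compresses all angular fluctuations by a common factor, leaving an excess proportional to $1/k^2$. A temperature pulse adds the same amount to every mode. If modes decay independently as $e^{-2k^2t}$, summing over $k$ gives $t^{-1/2}$ and $t^{-3/2}$ respectively [4]. We ask how much of this picture survives collisions.

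*Minimal model.* We use the overdamped equation that governs late times in Ref. [4]. We place it on a periodic cubic lattice of even side with $V$ sites, and set friction and stiffness to one:

$$
\partial_t\varphi=-\nabla H+\sqrt{2T}\,\xi,\qquad
H=\frac12\sum_{\langle xy\rangle}|\varphi_x-\varphi_y|^2+\sum_x\Big[\frac r2|\varphi_x|^2+\frac{\lambda}{24N}|\varphi_x|^4-h\varphi^\parallel_x\Big].\tag{1}
$$

Here $\lambda>0$, $\xi$ is unit white noise, and $\nabla$ is the gradient in field space. The field $\varphi=(\varphi^\parallel,\pi)$ has a component along the unit vector $e$ and $n=N-1$ components $\pi^a$ along transverse unit vectors $e_a$. We write

$$
\omega_k=2\sum_\mu(1-\cos k_\mu),\qquad \int_k=\int\frac{d^3k}{(2\pi)^3},\qquad W=\int_k\frac1{\omega_k}\approx0.253 .
$$

A weak pulse $H\to H-f(t)P$ shifts an observable $F$ by

$$
\delta\langle F\rangle(t)=\int_{-\infty}^t dt'\,R_{FP}(t-t')f(t').\tag{2}
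$$

Extensive quantities are divided by $\sqrt V$, so that responses and variances are per site. The order parameter is $M=\varphi^\parallel_{k=0}$. We write $R_\parallel=R_{MM}$, and $R_\perp(k,t)$ for the response of $\pi^a_k$ to its own source. A temperature pulse has $P=H$ and $f=\delta T/T$ (Sec. IV). Laplace transforms are denoted by $\hat R(z)$.

*Equilibrium input.* We send $V\to\infty$ and $h\downarrow0$, the latter slowly enough that $\langle\varphi^\parallel\rangle$ tends to the spontaneous magnetization $m$. We pass to a subsequence along which local averages and response functions converge. Late times are taken afterwards.

The limit state is invariant under translations and $O(N-1)$. We call it *ordered* if $m>0$, and *pure* if it is ergodic under translations. Since $m$ is the largest possible magnetization, spatial averages of $\psi=\varphi-me$ tend to zero. Gaussian domination [9] therefore holds in the form

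$$
\Big\langle e^{\sum_xf_x\cdot\psi_x}\Big\rangle\le\exp\Big(\frac T2\int_k\frac{|\hat f_k|^2}{\omega_k}\Big).\tag{3}
$$

In particular, the structure factors obey the infrared bound $S_\perp(k),S_\parallel(k)\le T/\omega_k$, which also holds at finite volume for $k\neq0$. We set $\chi_\parallel=S_\parallel/T$.

## III. Exact statements on the time evolution

The effect of collisions is measured by one equilibrium number,

$$
\epsilon=1-\frac{m^2}{s},\qquad s=\big\langle(\varphi_0^\parallel)^2+(\pi_0^a)^2\big\rangle ,\tag{4}
$$

with no sum over $a$. We show in Sec. V A that

$$
\epsilon\le\frac{2TW}{m^2+2TW},\qquad m^2\ge-\frac{6Nr}{\lambda}-(N+2)TW.\tag{5}
$$

Thus $\epsilon$ is small at low temperature for any $N$, if $r<0$. It is $O(1/N)$ in the *large-$N$ regime*, by which we mean large $N$ at fixed $T$, $\lambda$ and $r<-\lambda TW/6$. This is the whole ordered phase of the $N=\infty$ theory.

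**Theorem 1 (Goldstone modes).** In an ordered state, for all $N\ge2$, $k\ne0$ and $t\ge0$,

$$
|R_\perp(k,t)-e^{-\omega_kt}|\le4\epsilon .\tag{6}
$$

**Theorem 2 (order parameter).** Let $\alpha(t)$ be the collisionless response to a temperature pulse, defined by Eq. (20). In the large-$N$ regime there is a constant $C$, independent of $N$, such that

$$
\sup_{t\ge0}|R_{MH}(t)-\alpha(t)|\le C,\qquad
\alpha(t)\simeq-\frac{NT(m^2+NTW)}{m^3\,(8\pi t)^{3/2}}\quad(t\to\infty).\tag{7}
$$

Since $\alpha$ is of order $\sqrt N$, the exact dynamics follows the $t^{-3/2}$ law with this amplitude for $1\ll t\ll N^{1/3}$.

The next two theorems need no small parameter and concern $t\to\infty$ at fixed $N$.

**Theorem 3 (field pulses).** In an ordered state with $N\ge2$, $\liminf_{z\downarrow0}\sqrt z\,\hat R_\parallel(z)>0$. If the state is pure,

$$
\liminf_{z\downarrow0}\sqrt z\,\hat R_\parallel(z)\ge(1-\epsilon)^2a_0,\qquad a_0=\frac{(N-1)T}{4\sqrt2\,\pi m^2},\tag{8}
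$$

where $a_0$ is the collisionless amplitude. In any ordered state,

$$
\hat R_\parallel(z)\le2\chi_\parallel(k)\quad\text{for almost every $k$ with }\omega_k\le z .\tag{9}
$$

Consequently, if for some $\eta\in[0,1]$

$$
\chi_\parallel(k)\le C|k|^{\eta-2},\tag{10}
$$

then there are positive constants $c,C'$ such that at late times

$$
c\,t^{-1+\eta/2}\le R_\parallel(t)\le C'\,t^{-\eta/2}.\tag{11}
$$

**Theorem 4 (symmetric pulses).** In an ordered state with $N\ge2$, let $P$ be a sum of translates of a local polynomial, with finite static susceptibility $\chi_P=\liminf\operatorname{Var}(P)/T$. Under Eq. (10),

$$
\frac{R_{MP}(t)}{R_\parallel(t)}=o(t^{-\eta/4}),\qquad R_{MP}(t)=o(t^{-1/2-\eta/4}).\tag{12}
$$

For a temperature pulse, $\chi_P<\infty$ means a finite specific heat. For almost every $T$, the limit state can be chosen to have this property.

The infrared bound gives Eq. (10) with $\eta=0$. Hence $R_{MP}/R_\parallel\to0$ requires no assumption on $\chi_\parallel$.

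The standard equilibrium theory [10] gives $\eta=1$. More precisely, it gives $S_\perp\simeq Tm^2/(\rho k^2)$ and $\chi_\parallel\simeq nTm^2/(16\rho^2|k|)$, where the stiffness obeys $\rho\ge m^2$ by the infrared bound. We do not prove this static law; Ref. [11] proves longitudinal decay with some $\eta>0$ at low temperature and strong coupling. With the static law as input, $R_\parallel(t)$ lies between two multiples of $t^{-1/2}$. In a pure state, as $z\downarrow0$,

$$
(1-\epsilon)^2-o(1)\le\frac{\sqrt z\,\hat R_\parallel(z)}{a_0}\le\frac{\pi}{\sqrt2}+o(1).\tag{13}
$$

## IV. Response as a positive linear problem

In place of a kinetic equation, we evolve the gradient of an observable. This is the Helffer–Sjöstrand representation [12]. Its generator is nonnegative even though $H$ is not convex. We work at finite volume and pass to the limit in the resulting inequalities.

A vector field $v$ assigns a vector $v_x(\varphi)$ to each site. Let $(u,v)=\sum_x\langle\bar u_x\cdot v_x\rangle$. Translation-covariant fields are divided by $\sqrt V$, so that $\|v\|^2=\langle|v_0|^2\rangle$. Integration by parts gives

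$$
\langle F\,\mathcal Dv\rangle=T\langle v\cdot\nabla F\rangle,\qquad \mathcal Dv=v\cdot\nabla H-T\,\nabla\cdot v .\tag{14}
$$

Observables evolve with $e^{-tK}$, where $K=\mathcal D\nabla\ge0$. The pulse adds $f\,\nabla P\cdot\nabla$ to the generator $-K$. A temperature pulse adds $\delta T\,\nabla^2$, which has the same Gibbs average as $(\delta T/T)\nabla H\cdot\nabla$.

Differentiation gives $\nabla K=A\nabla$, and therefore

$$
R_{FP}(t)=(\nabla P,e^{-tA}\nabla F),\qquad A=K+H'',\qquad H''=-\Delta+\sigma_x+\bar\lambda\,\varphi_x\varphi_x^{\mathsf T}.\tag{15}
$$

Here $\Delta$ is the lattice Laplacian, $\bar\lambda=\lambda/3N$, and $\sigma_x=r+\bar\lambda|\varphi_x|^2/2$.

Let $i,j$ run over sites and components. Equation (14) yields

$$
(v,Av)=(v,H''v)+T\sum_{ij}\langle|\partial_iv_j|^2\rangle,\qquad
T^{-1}\langle|\mathcal Dv|^2\rangle=(v,H''v)+T\sum_{ij}\langle\partial_i\bar v_j\,\partial_jv_i\rangle .
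$$

The first expression is at least the second, so $A\ge0$. Thus

$$
R_{FF}(t)=\int_0^\infty e^{-Et}\,\nu_F(dE),\qquad\int\nu_F=\|\nabla F\|^2,\qquad\int\frac{\nu_F(dE)}E\le\chi_F,\tag{16}
$$

for a positive measure $\nu_F$. The last relation is an equality at finite volume and survives as an inequality by Fatou's lemma.

Every trial field $v$ gives a lower bound for $z>0$:

$$
\hat R_{FF}(z)\ge2\operatorname{Re}(\nabla F,v)-z\|v\|^2-T^{-1}\langle|\mathcal Dv|^2\rangle .\tag{17}
$$

To see this, write $F=(z+K)G$. By Eq. (14), the left side minus the right side equals $z\|\nabla G-v\|^2+T^{-1}\langle|KG-\mathcal Dv|^2\rangle$. Variational bounds of this kind, with trial functions quadratic in slow modes, are familiar from transport theory [13].

## V. Collisionless evolution

Rotation symmetry prevents a Goldstone mode from relaxing much faster than $\omega_k$. The infrared bound prevents it from relaxing much more slowly. For small $\epsilon$ the two constraints nearly coincide.

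### A. Goldstone modes

Local rotations are generated by $X^a_x=\pi^a_xe-\varphi^\parallel_xe_a$. Take $F=V^{-1/2}\sum_xe^{ikx}\pi_x^a$ and $v_x=V^{-1/2}e^{ikx}X^a_x$. Then $(\nabla F,v)=-m$, $\|v\|^2=s$ and $\nabla\cdot v=0$.

Only the bonds and the field $h$ change under a rotation, so

$$
T^{-1}\langle|\mathcal Dv|^2\rangle=\langle(\bar v\cdot\nabla)(v\cdot\nabla)H\rangle=\kappa\omega_k+hm,\qquad
\kappa=\langle\varphi^\parallel_0\varphi^\parallel_\mu+\pi^a_0\pi^a_\mu\rangle\le s,
$$

where $\mu$ is a neighbor of the origin. Optimizing the amplitude of $v$ in Eq. (17) and sending $h\to0$ gives

$$
\hat R_\perp(k,z)\ge\frac{1-\epsilon}{z+\omega_k}.\tag{18}
$$

Taking $z\to0$ first gives the classical Bogoliubov inequality [14],

$$
S_\perp(k)\ge(1-\epsilon)\,T/\omega_k .\tag{19}
$$

*Proof of Theorem 1.* Here $\nu_F$ is a probability measure. Denote its averages by a bar, and set $x=E/\omega_k$ and $y=(x-1)/(x+1)$. The infrared bound gives $\overline{1/x}\le1$. Equation (18) at $z=\omega_k$ gives $\bar y\le\epsilon$. The identity $y^2(1+1/x)=1/x-1+2y$ then implies

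$$
0\le\overline{y^2}\le2\bar y\le2\epsilon .
$$

Put $u=\ln x=2\operatorname{artanh}y$ and $\Phi(u)=\exp(-\omega_kt\,e^u)$. For all $t$ we have $|\Phi'|\le0.37$ and $|\Phi''|\le0.31$. It follows that

$$
|\Phi(u)-\Phi(0)-2\Phi'(0)y|\le1.6\,y^2 .
$$

For $|y|\le0.8$ this is Taylor's theorem, with $|u|\le2.75|y|$ and $|u-2y|\le y^2$. For $|y|>0.8$, the terms $\Phi(u)-\Phi(0)$ and $2\Phi'(0)y$ have the same sign and modulus at most one, so their difference is at most $1\le1.6y^2$.

Averaging gives $|R_\perp-e^{-\omega_kt}|\le(0.74+3.2)\epsilon\le4\epsilon$. ∎

*Proof of Eq. (5).* The first inequality follows from $s\le m^2+2TW$. For the second, $\overline{1/x}\le1$ implies $\bar E\ge\omega_k$, while Eq. (15) gives $\bar E=\omega_k+\langle\sigma+\bar\lambda(\pi^a)^2\rangle$. Hence $\langle\sigma+\bar\lambda(\pi^a)^2\rangle\ge0$. Now insert $\langle|\varphi|^2\rangle\le m^2+NTW$ and $\langle(\pi^a)^2\rangle\le TW$. ∎

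### B. Order parameter

Let $\alpha$ be the shift of the order parameter and $2T\hat g_k/\omega_k$ the excess occupation. The collisionless equations [2,4], linearized around magnetization $m$, are

$$
\partial_t\alpha=-\bar\lambda mp,\qquad\partial_t\hat g_k=-2\omega_k\hat g_k-\bar\lambda p,\qquad p=m\alpha+NT\int_k\frac{\hat g_k}{\omega_k}.\tag{20}
$$

The dynamical mass is $\bar\lambda p$. For $w=(\alpha,\hat g)$ define $|w|^2=\alpha^2+NT\int_k\hat g^2/\omega_k$. Then Eq. (20) reads $\partial_tw=-A_0w$, with

$$
A_0=\operatorname{diag}(0,2\omega_k)+\bar\lambda|w_0\rangle\langle w_0|,\qquad w_0=(m,1).
$$

A field pulse starts from $(1,0)$ and a temperature pulse from $(0,\omega_k)$.

*Proof of Theorem 2.* Embed $w$ in the exact problem as the vector field $u[w]=\alpha e+g*\psi$. Since $K\varphi_x=\nabla_xH$, Eq. (15) gives the exact remainder

$$
Au[w]-u[A_0w]=g*\zeta+\sigma u+\bar\lambda\varphi\,(\varphi\cdot u-p),\qquad\zeta=\sigma\varphi-he .\tag{21}
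$$

All collisions are contained in the right side. Appendix A shows that its norm is at most $CN^{-1/2}|w|$, and that $\|\zeta\|\le C$. Because $e^{-tA}$ is a contraction, Duhamel's formula gives

$$
\|e^{-tA}u[w(0)]-u[w(t)]\|\le CN^{-1/2}\int_0^t|w(t')|\,dt'.\tag{22}
$$

For the initial data above, $\hat g$ is smooth in $k$ at each finite time, so the norms involved converge in the thermodynamic limit.

It remains to solve Eq. (20). Start first from $w(0)=w_0$. The rank-one structure gives

$$
\hat p(z)=\frac{B}{1+\bar\lambda B},\qquad B=\frac{m^2}z+NT\,I(z),\qquad I(z)=\int_k\frac1{\omega_k(z+2\omega_k)}\simeq\frac1{4\sqrt2\,\pi\sqrt z}.
$$

Near $\omega=0$ the density of states is $\sqrt\omega$ times an analytic function. Hence $\hat p/N$ is analytic in $\sqrt z$ near zero. This holds uniformly in $N$, since $m^2/N$ is bounded above and below (Eq. (5) and Appendix A).

The leading nonanalytic term of $\hat p$ is $NTz^{3/2}/(4\sqrt2\pi\bar\lambda^2m^4)$. The spectrum away from zero contributes only exponentially small terms. Using $\alpha(t)=\bar\lambda m\int_t^\infty p$, we find

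$$
p(t)\simeq\frac{3NT}{\bar\lambda^2m^4\,t\,(8\pi t)^{3/2}},\qquad
\alpha(t)\simeq\frac{2NT}{\bar\lambda m^3(8\pi t)^{3/2}},\qquad
|w(t)|^2=p(2t)\le\frac{CN}{(1+t)^{5/2}}.
$$

The temperature pulse starts from $(0,\omega_k)=\frac12(A_0-\bar\lambda|w_0|^2)w_0$, where $|w_0|^2=m^2+NTW$. The operator in parentheses is bounded uniformly in $N$ and commutes with the evolution. So the bound on $|w(t)|$ persists, and $\alpha(t)$ has the asymptotic form in Eq. (7).

The right side of Eq. (22) is therefore bounded uniformly in $t$ and $N$. Finally, $\nabla H=u[(0,\omega_k)]+\zeta$, $(\nabla M,u[w])=\alpha$ and $\|\nabla M\|=1$. This proves Eq. (7). ∎

For a field pulse, Eq. (20) gives $\hat\alpha\simeq NT\,I(z)/m^2$. Counting $N-1$ Goldstone modes in place of $N$, this is $a_0/\sqrt z$.

## VI. Long-time tail after a field pulse

We now fix $N\ge2$ and prove Theorem 3. For the lower bound we choose a trial field that imitates the pulse by compressing long-wavelength angular fluctuations. For the upper bound we use the fact that, on a time scale $1/k^2$, local dynamics can hardly distinguish a uniform source from one with wave vector $k$.

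### A. Lower bound

Let $z=\ell^{-2}$, and let $q$ be a smooth, even, compactly supported cutoff with $0\le q\le1$. Take

$$
v_x=\sum_a\theta^a_xX^a_x,\qquad\theta=g*\pi,\qquad\hat g_k=\frac{q(\ell k)}{s(z+2\omega_k)}.\tag{23}
$$

This field rotates each spin, so it does not feel the on-site interaction, however strong. Appendix B shows that in a pure state

$$
\begin{aligned}
(\nabla M,v)&=n\int_k\hat g\,S_\perp,\\
z\|v\|^2&=nzs\int_k\hat g^2S_\perp+o(\ell),\\
T^{-1}\langle(\mathcal Dv)^2\rangle&=n\int_k\hat g^2\,(\kappa\omega_kS_\perp+Tm^2)+o(\ell).
\end{aligned}\tag{24}
$$

We insert these into Eq. (17). Using $\kappa\le s$ and Eq. (19), in the form $Tm^2\le s\omega_kS_\perp$, gives

$$
\hat R_\parallel(z)+o(\ell)\ge n\int_kS_\perp\big[2\hat g-s(z+2\omega_k)\hat g^2\big]
\ge\frac{nTm^2}{s^2}\int_k\frac{q(2-q)}{\omega_k(z+2\omega_k)} .
$$

Divide by $\ell$, let $\ell\to\infty$, and then let $q\uparrow1$. The result is Eq. (8).

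If the state is not pure, the errors in Eq. (24) are still $O(\ell)$. They are quadratic in $g$, while the linear term is at least $c\ell$. Multiplying $g$ by a small constant therefore gives $\hat R_\parallel(z)\ge c'\ell$.

### B. Upper bound

Let $(U_kv)_x=e^{ikx}v_x$. The only part of $A$ that fails to commute with $U_k$ is $-\Delta$. Its symbol obeys

$$
\omega_{k'+k}+\omega_{k'-k}-2\omega_{k'}=4\sum_\mu\cos k'_\mu\,(1-\cos k_\mu)\le2\omega_k .
$$

Hence $U_k^\dagger AU_k+U_{-k}^\dagger AU_{-k}\le2(A+\omega_k)$. Both terms on the left are nonnegative, so we may drop one. For $z>\omega_k$, inversion gives

$$
(A+z)^{-1}\le2\,U_k^\dagger\big[A+2(z-\omega_k)\big]^{-1}U_k .
$$

Evaluate this on $\nabla M$. The field $U_k\nabla M$ is the gradient of a longitudinal Fourier mode, so by Eq. (16) the right side is at most $2\chi_\parallel(k)$. Integration against nonnegative test functions of $k$ carries the inequality to infinite volume. This proves Eq. (9).

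### C. From frequency to time

Under Eq. (10) we have $az^{-1/2}\le\hat R_\parallel(z)\le bz^{-1+\eta/2}$ at small $z$, with $a,b>0$. Since $R_\parallel$ is positive and decreasing,

$$
tR_\parallel(t)\le\int_0^tR_\parallel\le3\hat R_\parallel(1/t)\le3b\,t^{1-\eta/2}.
$$

This is the upper bound in Eq. (11). Splitting the Laplace integral at $t$ also gives

$$
az^{-1/2}\le3b\,t^{1-\eta/2}+R_\parallel(t)/z .
$$

Choose $z$ so that $az^{-1/2}=6b\,t^{1-\eta/2}$. Then $R_\parallel(t)\ge(a^2/12b)\,t^{-1+\eta/2}$. ∎

## VII. Symmetric pulses

A field has infinite static susceptibility in the ordered phase, whereas a symmetric coupling generically has a finite one. This difference alone orders the two relaxation rates.

*Proof of Theorem 4.* By Eq. (16) and dominated convergence,

$$
tR_{PP}(t)=\int Et\,e^{-Et}\,\frac{\nu_P(dE)}E\longrightarrow0 .
$$

The Cauchy–Schwarz inequality applied to Eq. (15) gives

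$$
R_{MP}(t)^2\le R_\parallel(t)\,R_{PP}(t).\tag{25}
$$

The lower and upper bounds in Eq. (11) now give the two statements in Eq. (12).

For the last assertion, fix a compact temperature interval. The free energy density converges uniformly there, so one sequence of volumes and fields serves for the whole interval. The integral of the energy variance per site over $1/T$ is a difference of energy densities, which is bounded along the sequence. By Fatou's lemma, the variance stays bounded along a subsequence for almost every $T$. ∎

The same argument applies to pulses of $r$ or $\lambda$, for almost every value of that coupling.

It also excludes a lasting temperature offset of the slow modes. Take $F=\frac12\sum_x|(g*\pi)_x|^2$ with $\hat g=q(\ell k)$. Its equilibrium value per site is at least $c/\ell$ by Eq. (19), and $\|\nabla F\|^2\le C/\ell$. Since $|R_{FP}(t)|\le\|\nabla F\|\,R_{PP}(2t)^{1/2}$, the relative excess in the modes $|k|\lesssim t^{-1/2}$ is $o(t^{-1/4})$. This confirms, for every $N\ge2$, the subthermal excess predicted in Ref. [4].

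## VIII. Outlook

The collisionless approximation now has error bounds that are uniform in time in a gapless phase. The faster recovery after symmetric pulses holds down to $N=2$. Neither statement relies on a diagrammatic truncation or a gradient expansion.

The results cover linear response in the overdamped model, so strong quenches and inertia lie outside them. The two-sided $t^{-1/2}$ law uses the equilibrium input $\chi_\parallel\lesssim1/|k|$.

The exponent $3/2$ for temperature pulses is proved only for $t\ll N^{1/3}$. At later times we obtain $o(t^{-3/4})$, given the same equilibrium input. By Eq. (25), an energy response $R_{HH}=O(t^{-5/2})$ would then give $O(t^{-3/2})$ at all late times. The remaining problem is therefore a decay estimate for a single $O(N)$-invariant observable.

## Appendix A: Size of the collision remainder

We work in the large-$N$ regime, with constants independent of $N$. Near saturation of Gaussian domination forces quadratic invariants to concentrate. This mechanism is used for statics in Ref. [6].

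*Concentration.* For a real kernel $f$, set $Y_f=|\sum_xf_x\psi_x|^2$ and $v_f=T\int_k|\hat f|^2/\omega_k$. Averaging Eq. (3) over a Gaussian source, and using Eq. (19), gives

$$
\langle e^{\tau Y_f/v_f}\rangle\le(1-2\tau)^{-N/2}\quad(0\le\tau<\tfrac12),\qquad\langle Y_f\rangle\ge(N-C)v_f .
$$

Take $\tau=1/N$, and apply $e^x\ge1+x+x^2/3$ to $x=Y_f/(Nv_f)-1\ge-1$. This yields

$$
\langle(Y_f-Nv_f)^2\rangle\le CNv_f^2 .\tag{A1}
$$

Taking $\tau=1/4$ shows that the tail $Y_f>2Nv_f$ is exponentially small in $N$. All other factors below have moments polynomial in $N$. When $Y_f$ appears as a weight in an average, we may therefore bound it by $2Nv_f$, with an exponentially small error.

*Local mass.* The identity $\langle\varphi_0\cdot\nabla_0H\rangle=NT$ reads

$$
\langle\sigma|\varphi|^2\rangle=\int_k\big[NT-\omega_k(S_\parallel+nS_\perp)\big]\in[0,C].
$$

Jensen's inequality then gives $m^2\le\langle|\varphi|^2\rangle\le CN$. Since $|\varphi|^2=m^2+2m\psi^\parallel+|\psi|^2$, Eq. (A1) gives $\operatorname{Var}|\varphi|^2\le CN$. Moreover,

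$$
\langle\sigma\rangle\langle|\varphi|^2\rangle=\langle\sigma|\varphi|^2\rangle-\tfrac12\bar\lambda\operatorname{Var}|\varphi|^2=O(1).
$$

Since $m^2\ge cN$, we conclude that

$$
|\langle\sigma\rangle|+\langle\sigma^2\rangle\le C/N .\tag{A2}
$$

*First term of Eq. (21).* We have $\zeta_k=(\nabla H)_k-\omega_k\varphi_k$. Integration by parts and the infrared bound give, for all $k$,

$$
\langle|\zeta_k|^2\rangle=T\langle N\sigma+\bar\lambda|\varphi|^2\rangle-NT\omega_k+\omega_k^2\langle|\varphi_k|^2\rangle\le C .
$$

Thus $\|\zeta\|\le C$ and $\|g*\zeta\|^2\le C\int_k\hat g^2\le C|w|^2/N$.

*Second term.* Since $|u_0|^2\le2\alpha^2+2Y_g$, Eq. (A2) gives $\|\sigma u\|^2\le C|w|^2/N$.

*Third term.* Write

$$
\varphi\cdot u-p=\alpha\psi^\parallel+m\,g*\psi^\parallel+\Big[\psi\cdot(g*\psi)-NT\int_k\frac{\hat g}{\omega_k}\Big].
$$

The first two terms have mean square at most $C|w|^2$ by Eq. (3).

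For the bracket, let $f_\pm=v_g^{1/4}\delta_0\pm v_g^{-1/4}g$. The bracket equals $\frac14[(Y_{f_+}-Nv_{f_+})-(Y_{f_-}-Nv_{f_-})]$, and $v_{f_\pm}\le C\sqrt{v_g}$. By Eq. (A1), its mean square is at most $CNv_g\le C|w|^2$.

The weight $\bar\lambda^2|\varphi|^2$ contributes a factor $C/N$. All three terms therefore have norm at most $CN^{-1/2}|w|$.

## Appendix B: Averages of the trial field

The first line of Eq. (24) follows from $v_x^\parallel=\theta_x\cdot\pi_x$. For the other two we derive exact expressions and then separate slow factors from local ones.

*Exact expressions.* We have $|v_0|^2=(\theta_0\cdot\pi_0)^2+(\varphi_0^\parallel)^2|\theta_0|^2$.

Put $D_x^a=X^a_x\cdot\nabla_x$ and $D_v=\sum\theta^a_xD^a_x$, so that $\mathcal Dv=\sum(\theta^a_xD^a_xH-TD^a_x\theta^a_x)$. Two applications of Eq. (14) give

$$
T^{-1}\langle(\mathcal Dv)^2\rangle=\frac1V\sum_{x,a}\big\langle\theta^a_x\,D_vD^a_xH+T\,(D^a_xD_v-D_vD^a_x)\theta^a_x\big\rangle .
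$$

The required derivatives are

$$
D_v\varphi^\parallel_x=\theta_x\cdot\pi_x,\qquad D_v\pi_x=-\varphi^\parallel_x\theta_x,\qquad D^a_x\theta^b_y=-\delta_{ab}\,g_{x-y}\varphi^\parallel_x,
$$

$$
D^a_xH=\sum_{y\sim x}(\varphi^\parallel_x\pi^a_y-\pi^a_x\varphi^\parallel_y)-h\pi^a_x .
$$

Let $d_\mu\theta=\theta_\mu-\theta_0$ for the three positive lattice directions, and let $J^{ab}_\mu=\pi^a_0\pi^b_\mu-\pi^b_0\pi^a_\mu$. As $h\to0$ we obtain

$$
\begin{aligned}
T^{-1}\langle(\mathcal Dv)^2\rangle={}&\sum_\mu\Big\langle\varphi^\parallel_0\varphi^\parallel_\mu|d_\mu\theta|^2+(\pi_0\cdot d_\mu\theta)(\pi_\mu\cdot d_\mu\theta)+\sum_{ab}J^{ab}_\mu\,d_\mu\theta^a\,\theta^b_0\Big\rangle\\
&+nT\sum_yg_y^2\,\langle\varphi^\parallel_0\varphi^\parallel_y\rangle+(n-1)Tg_0\langle\theta_0\cdot\pi_0\rangle .
\end{aligned}\tag{B1}
$$

*Separation of scales.* The multiplier $\hat g$ is $O(\ell^2)$ and is supported in $|k|\le C/\ell$. Equation (3) therefore gives

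$$
\langle|\theta|^4\rangle^{1/4}=O(\ell^{3/2}),\qquad\langle|d_\mu\theta|^4\rangle^{1/4}=O(\ell^{1/2}).
$$

A product $Y$ of two such factors contains only wave vectors $|k|\le2C/\ell$. Let $O$ be a local observable whose connected correlation has spectral measure $\Sigma_O$. The Cauchy–Schwarz inequality in momentum space gives

$$
|\langle YO\rangle-\langle Y\rangle\langle O\rangle|^2\le\langle Y^2\rangle\;\Sigma_O(|k|\le2C/\ell).\tag{B2}
$$

The last factor is always bounded. In a pure state it tends to zero, because $\Sigma_O$ has no atom at $k=0$.

Together with $O(N-1)$ symmetry, this proves the second line of Eq. (24). It also reduces the first two terms of Eq. (B1) to $n\kappa\int_k\omega_k\hat g^2S_\perp+o(\ell)$.

*The current term.* For $N\ge3$, the term containing $J^{ab}$ needs a sharper estimate, which comes from the diamagnetic inequality [15]. Twist each bond $B$ by an angle $\mathcal A_B$ in the $(a,b)$ plane. At fixed moduli in that plane and fixed remaining components, the angles form a ferromagnetic XY model. Its bond weights have nonnegative Fourier coefficients, so $Z(\mathcal A)\le Z(0)$.

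Expanding to second order gives $\langle(\sum_B\mathcal A_BJ^{ab}_B)^2\rangle\le C\sum_B\mathcal A_B^2$. Hence $\langle J\rangle=0$ and $\Sigma_J$ has a bounded density. By Eq. (B2), the current term is $O(\ell^2\ell^{-3/2})=o(\ell)$.

*The last line of Eq. (B1).* The Fourier transform of $g_y^2$ is $O(\ell)$ and is supported in $|k|\le2C/\ell$. The infrared bound then gives

$$
\sum_yg_y^2\langle\varphi^\parallel_0\varphi^\parallel_y\rangle=m^2\int_k\hat g^2+O(1).
$$

Finally, $g_0=O(1/\ell)$ and $\langle\theta_0\cdot\pi_0\rangle=O(\ell)$, so the last term is $O(1)$. This completes Eq. (24).
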